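\documentclass[12pt,a4paper]{amsart}

\numberwithin{equation}{subsection}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\zp}{{\mathbf{Z}/p}}
\newcommand{\field}{\mathbf{F}}
\DeclareMathOperator{\Tr}{Tr}

\title[Noether numbers by evaluation at a point]
{Noether numbers for cyclic groups of prime order\\ by evaluation at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the formula of Fleischmann, Sezer,
Shank and Woodcock for the Noether numbers of the modular representations of a
cyclic group of prime order. The lower bound comes from evaluating invariants
at a single point, and no ring of invariants has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ acting linearly on a finite dimensional vector space $V$
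over a field $\field$ also acts on the polynomial ring $\field[V]:=S(V^*)$. An
element of the fixed subring $\field[V]^G$ is {\it decomposable} if it is a sum
of products $fg$ of homogeneous invariants of positive degree. The {\it Noether
number} $\beta(V)$ is the largest degree of a homogeneous invariant which is
not decomposable; equivalently, it is the largest degree needed to generate
$\field[V]^G$. When $|G|$ is invertible in $\field$ one has $\beta(V)\leq|G|$,
by work of Noether \cite{noether}, Fleischmann \cite{fleischmann} and Fogarty
\cite{fogarty}. Without this hypothesis $\beta(V)$ can grow with $\dim(V)$, as
Richman \cite{richman} showed, and exact values are rarely available.

From now on $\field$ has characteristic $p>0$ and the group is $\zp$, with
generator $\sigma$. Put $\Delta:=\sigma-1$, and let
$\Tr:=\sum_{\ell=0}^{p-1}\sigma^{\ell}$ be the {\it transfer}. Every
representation is a direct sum of Jordan blocks $V_n$ of dimensions $n\leq p$,
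and the number of blocks is the dimension of the fixed subspace. Copies of
$V_1$ have no effect on $\beta$, and a module without them is called
{\it reduced}. Sums of copies of $V_2$ were treated by Richman \cite{richman}
and Campbell \& Hughes \cite{ch}. Fleischmann, Sezer, Shank \& Woodcock
\cite[Proposition~1.1]{fssw} settled all other cases, including the
``$2p-3$ conjecture'', with the following result.

\begin{proposition}\label{main}
Let $W=V_{n_1}\oplus\cdots\oplus V_{n_k}$ with
$p\geq n_1\geq\cdots\geq n_k\geq 2$.\\
(a) If $n_1\geq 4$, then $\beta(W)=k(p-1)+p-2$.\\
(b) If $n_1=3$, then $\beta(W)=k(p-1)+1$.
\end{proposition}

\begin{proof}
Set $r:=p-1$ in case (a) and $r:=2$ in case (b). Theorems~\ref{lower}
and~\ref{upper} below show that $\beta(W)=k(p-1)+r-1$.
\end{proof}

The only earlier proof known to us is that of \cite{fssw}, and it rests on
several substantial results. Its lower bound uses the theorem of Shank \&
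Wehlau \cite{sw} that $\beta$ does not increase on passing to a submodule
(recently reproved by Chen \& Zeng \cite{cz}), followed by an induction on $k$.
The induction starts from Dickson's generators for $\field[V_3]^{\zp}$
\cite{dickson} and from \cite[Remark~3.3]{ss}, which in turn needs Shank's
SAGBI basis for $\field[V_4]^{\zp}$ \cite{shank}. The upper bound in (b) is
quoted from Sezer \& Shank \cite{ss}, who obtain it from a Gr\"obner basis,
using generators for the invariants of $mV_2$, $V_3$, $V_2\oplus V_3$ and
$2V_3$.

None of these results is used here. Section~\ref{lbsec}, which contains the new
argument, works directly with $W$ and treats (a) and (b) together. We take the
transfer proposed in \cite{fssw} and exhibit a point at which it is non-zero,
while every decomposable invariant of the same multidegree vanishes. The
vanishing comes from comparing the derivative of a quadratic or cubic
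polynomial at two of its roots. The nearest precedent is the observation in
\cite[Remark~3.3]{ss}, read off from the SAGBI basis, that for $V_4$ the lead
monomial of this transfer does not factor into lead monomials of invariants.
Replacing $\Delta$ by a derivation, as we do, is the familiar link with
classical seminvariants (see \cite{shank} and \cite{wehlau}); for degrees of
invariants not vanishing at a {\it fixed} point, see Kohls \& Sezer \cite{ks}.
Section~\ref{ubsec} is assembled from known ideas, credited there, and is cut
down to what the upper bound requires. All proofs are given in full, and
citations serve only as attributions.

We keep $W$ and $r$ as above throughout. Thus $p$ is odd, $r\geq2$, and $r$
divides $p-1$. Let $z_i$ generate the module $V_{n_i}^*$ and put
$y_i:=\Delta(z_i)$. The {\it variables} of $\field[W]$ are the elements
$\Delta^j(z_i)$ with $0\leq j<n_i$, and those with a given $i$ form the
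$i$th {\it block}. The degrees in the $k$ blocks make up the {\it multidegree},
which is preserved by $\sigma$. We also grade $\field[W]$ by {\it weight},
giving $\Delta^j(z_i)$ weight $j$.

\section{Lower bounds}\label{lbsec}

\begin{theorem}\label{lower}
The invariant $H:=\Tr\left(y_1^{r-1}(z_1\cdots z_k)^{p-1}\right)$ is not
decomposable. Hence $\beta(W)\geq k(p-1)+r-1$.
\end{theorem}

Let $v\in W$ be the point at which $y_1,z_2,\ldots,z_k$ take the value $1$ and
all other variables vanish. Let $D$ be the derivation of $\field[W]$ which
agrees with $\Delta$ on the variables. For $f\neq0$, write $f_0$ for the
non-zero component of $f$ of least weight.

\begin{lemma}\label{weight}
Let $f$ be a non-zero invariant of multidegree $(d_1,\ldots,d_k)$, with every
$d_i<p$. Then $D(f_0)=0$, and $f_0$ has weight at least $\max_i d_i$.
\end{lemma}

\begin{proof}
Since $\sigma(u)=u+D(u)$ for each variable $u$, a monomial $m$ of weight $e$
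satisfies $\Delta(m)=D(m)+(\text{terms of weight greater than }e+1)$. Therefore
$D(f_0)$ is a weight component of $\Delta(f)=0$.

Fix $i$ and write $f_0=z_i^sg$ with $g$ not divisible by $z_i$. From $D(f_0)=0$
we get $sy_ig+z_iD(g)=0$, so $s=0$ in $\field$. As $s\leq d_i<p$, this means
$s=0$. Thus some monomial of $f_0$ does not involve $z_i$, and each of its
$d_i$ factors from the $i$th block has weight at least one.
\end{proof}

\begin{lemma}\label{roots}
Let $f$ be a non-constant invariant of multidegree $(d_1,\ldots,d_k)$, with
every $d_i<p$. If $f(v)\neq0$, then $d_1$ is a positive multiple of $r$.
\end{lemma}

\begin{proof}
Put $d:=d_1$. The scalar $c:=f(v)$ is the coefficient in $f$ of the monomial
$\mu:=y_1^dz_2^{d_2}\cdots z_k^{d_k}$, which has weight $d$. So $f_0$ has
weight at most $d$. By Lemma~\ref{weight} its weight is exactly $d$, and
$d=\max_id_i>0$. Every monomial other than $\mu$ with this weight and
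multidegree is divisible by $z_1$. Hence
$$f_0\equiv c\mu \pmod{z_1}.$$

Let $a$ and $t$ be indeterminates, and let a prime denote differentiation with
respect to $t$. Take any $P(t)\in\field[a][t]$ of degree less than $n_1$ in
$t$, with $P(0)=P(a)=0$. Define an algebra homomorphism
$\varphi:\field[W]\to\field[a][t]$ by sending $z_1,\Delta(z_1),\Delta^2(z_1),
\ldots$ to $P,P',P'',\ldots$, and sending the variables of the other blocks to
their values at $v$. The identity $\varphi(D(h))=\varphi(h)'$ holds when $h$ is
a variable, and hence for all $h$. So $Q:=\varphi(f_0)$ satisfies
$$Q'=0\qquad\text{and}\qquad Q\equiv c\,(P')^d\pmod{P}.$$
The first condition makes $Q$ a polynomial in $a$ and $t^p$, so that
$Q(a)\equiv Q(0)$ modulo $a^p$. The second computes $Q(a)$ and $Q(0)$.
Cancelling $c$, we obtain
\begin{equation}\label{key}
P'(a)^d\equiv P'(0)^d\pmod{a^p}.
\end{equation}

If $n_1=3$, take $P=t(t-a)$. Then \eqref{key} reads $a^d\equiv(-a)^d$. Since
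$d<p$ and $p$ is odd, $d$ is even.

If $n_1\geq4$, take $P=t(t-a)(t+1)$. Then \eqref{key} reads
$a^d(1+a)^d\equiv(-a)^d$. The coefficient of $a^{d+1}$ is $d\neq0$ on the left
and $0$ on the right. Therefore $d+1\geq p$, that is, $d=p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Expanding $\sigma^{\ell}=(1+\Delta)^{\ell}$ shows that $\sigma^{\ell}(z_1)$
takes the value $\ell$ at $v$, while $\sigma^{\ell}(y_1)$ and
$\sigma^{\ell}(z_i)$, for $i>1$, take the value $1$. Thus
$$H(v)=\sum_{\ell=0}^{p-1}\ell^{p-1}=-1.$$
If $H$ were decomposable, there would therefore be non-constant
multihomogeneous invariants $f$ and $g$, neither vanishing at $v$, whose
multidegrees add up to $(p+r-2,p-1,\ldots,p-1)$. Let $d$ and $e$ be their
degrees in the first block, say with $d\leq e$. Since $d+e<2p$,
Lemma~\ref{roots} applies to $f$, and $d$ is a positive multiple of $r$. Then
$e\leq p-2$, so the lemma applies to $g$ as well. Hence $r$ divides
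$d+e=(p-1)+r-1$. This is impossible, because $r$ divides $p-1$ and $r\geq2$.
\end{proof}

\section{An upper bound}\label{ubsec}

\begin{theorem}\label{upper}
$\beta(W)\leq k(p-1)+r-1$.
\end{theorem}

The variables other than $z_1,\ldots,z_k$ generate a $\sigma$-stable subalgebra
$A$ of $\field[W]$. Let $M$ be the span of the monomials in which every $z_i$
has exponent less than $p$, and let $M_d$ be its component of degree $d$. Since
$\sigma^{\ell}(z_i)\in z_i+A$, the space $M$ is $\sigma$-stable, and the
invariant $N_i:=\prod_{\ell=0}^{p-1}\sigma^{\ell}(z_i)$ is a monic polynomial
of degree $p$ in $z_i$ over $A$. Repeated division by the $N_i$ gives a
decomposition of $\field\zp$-modules
\begin{equation}\label{division}
\field[W]=\bigoplus_{e_1,\ldots,e_k\geq0}N_1^{e_1}\cdots N_k^{e_k}M.
\end{equation}
This decomposition and the next lemma are standard; they go back to Almkvist \&
Fossum \cite{af} and Hughes \& Kemper \cite{hk}.

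\begin{lemma}\label{free}
If $d>kp-\dim(W)$, then $M_d$ is a free $\field\zp$-module.
\end{lemma}

\begin{proof}
We use induction on $kp-\dim(W)$. If this is zero, every $n_i$ equals $p$ and
the $\sigma^{\ell}(z_i)$ form a basis of $W^*$. By \eqref{division},
$M\cong\field[W]/(N_1,\ldots,N_k)$. This quotient has as a basis the monomials
in the $\sigma^{\ell}(z_i)$ which are divisible by no $N_i$. In positive degree
$\sigma$ permutes these monomials and fixes none, so $M_d$ is free.

Otherwise some $n_i$ is less than $p$. Increase it by one, which adds an
invariant variable $w$, and let $\widetilde M$ be the analogue of $M$ for the
larger module. Setting $w=0$ gives an exact sequence
$$0\longrightarrow\widetilde M_{d-1}\xrightarrow{\ w\ }\widetilde M_d
\longrightarrow M_d\longrightarrow0,$$
whose first two modules are free by induction. Free $\field\zp$-modules are
injective and their direct summands are free, so $M_d$ is free.
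\end{proof}

Let $I$ be the {\it Hilbert ideal}, generated in $\field[W]$ by the
non-constant homogeneous invariants. We need only one inclusion, and no
description of $I$. The sum used below is taken from \cite[Section~3]{fssw},
and the quadratic invariants appear in \cite{ss}.

\begin{lemma}\label{hilbert}
Every monomial of degree $r$ in $A$ belongs to $I$.
\end{lemma}

\begin{proof}
Suppose that $n_1\geq4$. Write the monomial as
$m=\Delta(w_1)\cdots\Delta(w_{p-1})$, where the $w_j$ are variables, and
consider
$$\sum_{\ell=0}^{p-1}\prod_{j=1}^{p-1}\left(\sigma^{\ell}(w_j)-w_j\right)
=\sum_{S\subseteq\{1,\ldots,p-1\}}
\Tr\Big(\prod_{j\in S}w_j\Big)\prod_{j\notin S}(-w_j).$$
The right side lies in $I$, because $\Tr(1)=0$. On the left,
$\sigma^{\ell}(w_j)-w_j$ is $\ell\Delta(w_j)$ plus a linear combination of
variables of greater weight, all in $A$. So the left side is $-m$ plus a linear
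combination of monomials in $A$ of degree $p-1$ and greater weight than $m$.
Downward induction on the weight gives $m\in I$.

Suppose that $n_1=3$. The only variables of $A$ which are not invariant are the
$y_i$ with $n_i=3$. Take two of these, $y_i$ and $y_j$, possibly equal. The
variables $x_i:=\Delta(y_i)$ and $x_j:=\Delta(y_j)$ are invariant, and
$$\Delta(y_iy_j)=x_iy_j+x_jy_i+x_ix_j=\Delta(x_iz_j+x_jz_i+x_iy_j).$$
Thus $y_iy_j-x_iz_j-x_jz_i-x_iy_j$ is invariant, and $y_iy_j\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By \eqref{division}, $\field[W]^{\zp}$ is generated by $M^{\zp}$ and the $N_i$,
which have degree $p\leq k(p-1)+r-1$. It remains to show that an invariant
$f\in M_d$ with $d\geq k(p-1)+r$ is decomposable. By Lemma~\ref{free}, $M_d$ is
free, so $f=\Tr(h)$ for some $h\in M_d$. A monomial of $h$ has degree at most
$k(p-1)$ in $z_1,\ldots,z_k$, and hence at least $r$ factors from $A$. By
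Lemma~\ref{hilbert} we can write $h=\sum f_jh_j$, with all factors homogeneous
and each $f_j$ a non-constant invariant. Then $f=\sum f_j\Tr(h_j)$, which is
decomposable since $\Tr$ annihilates constants.
\end{proof}

\end{document}
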